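\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Temp}{\Pi_{\mathrm{temp}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A linear model for two Plancherel decompositions]{A Linear Model for the Plancherel Decompositions of $\Sp_{2n}\backslash\GL_{2n+1}$ and $P(\Sp_{2n})\backslash\GL_{2n}$}
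\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukherjee, following Sakellaridis and Venkatesh, obtained the Plancherel decompositions of $\Sp_{2n}(F)\backslash\GL_{2n+1}(F)$ and $P(\Sp_{2n})\backslash\GL_{2n}(F)$ by unfolding them, through chains of intermediate symplectic models, to degenerate Whittaker models. We give a shorter proof. Each space is the open orbit of $\GL_m(F)$ in $\wedge^2F^m\oplus F^m$, and a Fourier transform on alternating matrices lowers $m$ by one. The resulting induction involves no symplectic group, treats both parities together, and works over every local field. Applied to test functions, the same induction gives the dimension of the space of $\Sp_{2n}(F)$-invariant functionals on every irreducible tempered representation of $p$-adic $\GL_{2n+1}(F)$. This proves a conjecture of Mukherjee.
\end{abstract}

\maketitle

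\section{Introduction}

Let $F$ be a non-Archimedean local field of characteristic zero, and let $n\geq1$. This paper concerns harmonic analysis on
\[
X_n^{\mathrm{odd}}=\Sp_{2n}(F)\backslash\GL_{2n+1}(F),\qquad
X_n^{\mathrm{even}}=P(\Sp_{2n})\backslash\GL_{2n}(F).
\]
In the first quotient $h\in\Sp_{2n}(F)$ is identified with $\diag(h,1)$. In the second, $P(\Sp_{2n})$ is the stabilizer of the first basis vector in $\Sp_{2n}(F)$. For such a quotient $H\backslash G$ one wants to decompose $L^2(H\backslash G)$, and to know which irreducible smooth representations $\pi$ are distinguished, meaning that $\Hom_H(\pi,\one)\neq0$.

The neighbouring space $\Sp_{2n}\backslash\GL_{2n}$ was studied globally in \cite{JR}, and its Plancherel formula is due to Lapid and Offen \cite{LO}. For $X_n^{\mathrm{odd}}$, the duality of \cite{BZSV} predicts a spectrum coming from $\GL_n\times\GL_{n+1}$, and Lu and Xi \cite{LX} gave global evidence for this. The local decompositions are the main result of Mukherjee \cite{Muk}. His proof carries out the unfolding procedure of Sakellaridis and Venkatesh \cite[\S9.5]{SV}, where the isomorphism for the even model is stated as Example~9.5.17. Our purpose is to give a simpler proof of these decompositions.

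\subsection{Main results}
Let $\psi$ be a nontrivial unitary character of $F$, and let $N_m\subset\GL_m(F)$ be the group of upper unitriangular matrices. For $u\in N_m$ and $a+b=m$, put
\[
\psi_m(u)=\psi\Bigl(\sum_i u_{i,i+1}\Bigr),\qquad
\psi_{a,b}(u)=\psi\Bigl(\sum_{i\neq a}u_{i,i+1}\Bigr).
\]
The first two theorems are Theorems~1.1 and~1.2 of \cite{Muk}.

\begin{thm}\label{thm:unfolding}
As unitary representations of $\GL_{2n+1}(F)$ and $\GL_{2n}(F)$, respectively,
\begin{align*}
L^2(X_n^{\mathrm{odd}})&\simeq L^2\bigl(N_{2n+1}\backslash\GL_{2n+1}(F),\psi_{n,n+1}\bigr),\\
L^2(X_n^{\mathrm{even}})&\simeq L^2\bigl(N_{2n}\backslash\GL_{2n}(F),\psi_{n,n}\bigr).
\end{align*}
\end{thm}

Our proof of Theorem~\ref{thm:unfolding} is valid over any local field, including Archimedean fields and fields of positive characteristic.

Write $\Temp(\GL_r)$ for the tempered dual of $\GL_r(F)$ and $\mu_r$ for its Whittaker--Plancherel measure. The symbol $\times$ denotes normalized parabolic induction, and $\cH_\pi$ is the Hilbert space of $\pi$.

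\begin{thm}\label{thm:plancherel}
Let $(X,b)$ be $(X_n^{\mathrm{odd}},n+1)$ or $(X_n^{\mathrm{even}},n)$. Then
\[
L^2(X)\simeq\int^\oplus_{\Temp(\GL_n)\times\Temp(\GL_b)}
\cH_{\pi\times\pi'}\,d\mu_n(\pi)\,d\mu_b(\pi').
\]
Each $\pi\times\pi'$ is irreducible and tempered, with Langlands parameter $\phi_\pi\oplus\phi_{\pi'}$.
\end{thm}

The method also applies to smooth distinction. The following result is not needed for the two theorems above.

\begin{thm}\label{thm:smooth}
Let $m\in\{2n,2n+1\}$. Let $\pi=\delta_1\times\cdots\times\delta_r$ be an irreducible tempered representation of $\GL_m(F)$, where $\delta_l$ is a unitary square-integrable representation of $\GL_{m_l}(F)$. Put
\[
\mathsf n(\pi)=\#\Bigl\{I\subset\{1,\ldots,r\}:\sum_{l\in I}m_l=n\Bigr\}.
\]
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $m=2n+1$, then $\dim\Hom_{\Sp_{2n}(F)}(\pi,\one)=\mathsf n(\pi)$.
\item If $m=2n$, then $\dim\Hom_{P(\Sp_{2n})}(\pi,\one)\geq\mathsf n(\pi)$.
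\end{enumerate}
\end{thm}

In particular, an irreducible tempered representation of $\GL_{2n+1}(F)$ is $\Sp_{2n}(F)$-distinguished exactly when it is induced from tempered representations of $\GL_n(F)$ and $\GL_{n+1}(F)$. The necessity of this condition is \cite[Conjecture~1.7]{Muk}, which is proved there for $n\leq2$. Theorem~\ref{thm:smooth} also contains Theorems~1.3, 1.4 and~1.6 of \cite{Muk}. The inequality in (2) can be strict by \cite[Theorem~1.5]{Muk}, which we do not reprove.

We now compare the two proofs of Theorem~\ref{thm:unfolding}. The unfolding in \cite{SV,Muk} passes from one homogeneous space to the next, each time taking a Fourier transform in one vector of a symplectic space. To carry it out, \cite{Muk} constructs a chain of pairs of subgroups with symplectic middle blocks. At each stage one must find a cocycle mapping the larger group onto an affine symplectic group, and then compute a symplectic stabilizer and its character. The odd model needs an initial step of its own, and the even model uses a second chain.

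We first discard the nondegeneracy of the symplectic form, which only changes the space by a null set. This allows us to take the Fourier transform in the form itself, and the problem then reproduces itself in one dimension less. Given a nonzero vector $v\in V$ and a nonzero covector $\xi$ with $\xi(v)=0$, let $E(V,v,\xi)$ be the set of bivectors whose contraction with $\xi$ is $v$. It is a translate of $\wedge^2U$, where $U=\ker\xi$. The Fourier transform takes us to $\wedge^2U^*$, and contraction with $v$ slices this space into the sets $E(U^*,\xi',v)$. This is the whole inductive step (Proposition~\ref{prp:main}). Both isomorphisms of Theorem~\ref{thm:unfolding} follow from it by restriction to a subgroup. No intermediate model has to be described, and the symplectic group appears only once, as the stabilizer of a base point.

The combination of Fourier transforms with Mackey's theory of induction is the idea of \cite{SV}, and we retain it. The prehomogeneous space $\wedge^2F^m\oplus F^m$ is classical; see \cite{KKH}. Our contribution is to run the induction on this linear model. The filtration behind Theorem~\ref{thm:smooth} is analogous to those of \cite{BZ77} and \cite{DP}. Playing a dilation against a Fourier transform is the device used for $\GL_5$ in \cite[\S5.4]{Muk}, and comparing a filtration with its image under $g\mapsto{}^tg^{-1}$ is a method of \cite{CS}.

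\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:unfolding} proves Theorems~\ref{thm:unfolding} and~\ref{thm:plancherel}. Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth}. No result of \cite{Muk} or \cite{SV} is used in the proofs.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Put $G_m=\GL_m(F)$, acting on column vectors with standard basis $e_1,\ldots,e_m$. Let $w=w_m$ be the antidiagonal permutation matrix, and set $g^\#=w\,{}^tg^{-1}w$. Let $A_m\simeq\wedge^2F^m$ be the space of alternating $m\times m$ matrices, with
\[
g\cdot z=gz\,{}^tg,\qquad u\wedge u'=u\,{}^tu'-u'\,{}^tu .
\]
The group $\Sp_{2n}(F)$ is defined by $J=\left(\begin{smallmatrix}0&w_n\\-w_n&0\end{smallmatrix}\right)$. Since $J^{-1}=-J$, it equals $\{h:h\cdot J=J\}$. For $m\geq2$ we write
\[
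H_m=\begin{cases}\Sp_{2n}(F),&m=2n+1,\\ P(\Sp_{2n}),&m=2n,\end{cases}
\qquad\qquad
\theta_m=\psi_{\lfloor m/2\rfloor,\lceil m/2\rceil}.
\]

Suppose that a group acts by affine maps on an affine space $E$ over $F$. We write $\Delta_E(g)$ for the factor by which $g$ scales Haar measure. The \emph{natural representation} on $L^2(E)$ is the unitary representation $f\mapsto\Delta_E(g)^{-1/2}f(g^{-1}\,\cdot\,)$.

\subsection{Induced representations}
All groups are second countable and locally compact, and all subgroups are closed. For $S\subset L$, the unitary induction $\Ind_S^L\sigma$ consists of the measurable functions $\Phi$ on $L$ with $\Phi(sg)=\sigma(s)\Phi(g)$ that are square-integrable for a quasi-invariant measure on $S\backslash L$. The group acts by right translation, multiplied by the square root of the Radon--Nikodym derivative. We use the following rules.
\begin{enumerate}[label=\textup{(I\arabic*)}]
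\item Induction can be performed in stages, and it commutes with direct integrals \cite[Chapter~III]{Mac}.
\item If $\varphi:L\to L'$ is a continuous open surjection and $\chi$ is a unitary character of $L$, then $\chi\otimes\bigl((\Ind_{S'}^{L'}\sigma)\circ\varphi\bigr)\simeq\Ind_{\varphi^{-1}(S')}^L\bigl(\chi\otimes(\sigma\circ\varphi)\bigr)$.
\item If $L=S\Gamma$ for a subgroup $\Gamma$, then $(\Ind_S^L\sigma)|_\Gamma\simeq\Ind_{S\cap\Gamma}^\Gamma\sigma$.
\end{enumerate}
The last two hold because the quotient spaces on the two sides coincide. The next lemma is the standard description of a representation that fibres over an orbit.

\begin{lem}\label{lem:fibre}
Let $p:Z\to B$ be an equivariant linear surjection between finite-dimensional $F$-representations of $L$. Suppose that $b\in B$ has an open orbit with null complement, and let $S$ be its stabilizer. Let $\rho$ be a representation on $L^2(Z)$ of the form
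\[
\rho(g)f(z)=\kappa(g,z)\,\Delta_Z(g)^{-1/2}f(g^{-1}z),
\]
where $\kappa$ is continuous and $|\kappa|=1$. Then $\rho\simeq\Ind_S^L\sigma$, where $\sigma(s)$ is the natural action of $s$ on $L^2(p^{-1}(b))$ followed by multiplication by $\kappa(s,\cdot)$.
\end{lem}

\begin{proof}
Identify $S\backslash L$ with the orbit of $b$ by $g\mapsto g^{-1}b$, and give it the Haar measure of $B$. Put
\[
\Phi_f(g)=\Delta_B(g)^{1/2}\,(\rho(g)f)|_{p^{-1}(b)}.
\]
Since $\Delta_Z=\Delta_B\Delta_{\ker p}$, we have $\Phi_f(sg)=\sigma(s)\Phi_f(g)$, and $\Phi_f(g)$ is the image of $f|_{p^{-1}(g^{-1}b)}$ under a unitary map onto $L^2(p^{-1}(b))$. By Fubini's theorem, $f\mapsto\Phi_f$ is therefore unitary onto the induced space. Finally, $\Phi_{\rho(g')f}(g)=\Delta_B(g')^{-1/2}\Phi_f(gg')$, which is the induced action.
\end{proof}

\subsection{Tempered representations}
A product of unitary square-integrable representations of general linear groups is irreducible and tempered, and its space of Whittaker functionals is one-dimensional. Every irreducible tempered representation is such a product, uniquely up to the order of the factors; see \cite[\S9]{Zel}. The Whittaker--Plancherel theorem \cite[Theorem~7.7]{Del}, which defines $\mu_r$, then reads
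\begin{equation}\label{eq:WP}
\Ind_{N_r}^{G_r}\psi_r\simeq\int^\oplus_{\Temp(\GL_r)}\cH_\pi\,d\mu_r(\pi).
\end{equation}
These facts are not used for Theorem~\ref{thm:unfolding}.

\section{Linear unfolding and the Plancherel decomposition}\label{sec:unfolding}

In the notation above, Theorem~\ref{thm:unfolding} says that $L^2(H_m\backslash G_m)\simeq\Ind_{N_m}^{G_m}\theta_m$ for all $m\geq2$. We deduce it from a statement about the group and the affine space
\begin{align*}
L_m&=\left\{g=\begin{pmatrix}h&c\\0&1\end{pmatrix}:h\in G_{m-1},\ he_1=e_1,\ c\in F^{m-1}\right\},\\
E_m&=\{z\in A_m:ze_m=e_1\}=\left\{\begin{pmatrix}y&e_1\\-{}^te_1&0\end{pmatrix}:y\in A_{m-1}\right\}.
\end{align*}
The group $L_m$ preserves $E_m$, and in the coordinate $y$ it acts by
\begin{equation}\label{eq:affine}
y\longmapsto h\cdot y+e_1\wedge c.
\end{equation}
Let $\rho_m$ be the natural representation of $L_m$ on $L^2(E_m)$.

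\begin{prp}\label{prp:main}
For every $m\geq2$ and every choice of $\psi$, we have $\rho_m\simeq\Ind_{N_m}^{L_m}\theta_m$.
\end{prp}

\begin{proof}
For $m=2$, the space $E_2$ is a point, $L_2=N_2$, and $\theta_2=1$. Let $m\geq3$. Define a perfect pairing on $A_{m-1}$ by
\[
\langle u\wedge u',x\rangle={}^t(wu')\,x\,(wu),\qquad w=w_{m-1}.
\]
It satisfies $\langle h\cdot y,h^\#\cdot x\rangle=\langle y,x\rangle$. Put $p(x)=xe_{m-1}$, so that $\langle e_1\wedge c,x\rangle={}^t(wc)\,p(x)$. By \eqref{eq:affine}, the unitary Fourier transform $\hat f(x)=\int f(y)\psi(\langle y,x\rangle)\,dy$ carries $\rho_m$ to
\begin{equation}\label{eq:fourier}
\hat\rho_m(g)\hat f(x)=\psi\bigl({}^t(wc)\,p(x)\bigr)\,
\Delta_{A_{m-1}}(h^\#)^{-1/2}\,\hat f\bigl((h^\#)^{-1}\cdot x\bigr).
\end{equation}

Here $h^\#$ runs through all elements of $G_{m-1}$ with last row ${}^te_{m-1}$. Hence $p(h^\#\cdot x)=h^\#p(x)$. The map $p$ is onto $F^{m-2}\times\{0\}$, whose nonzero vectors form one orbit. The fibre of $p$ over $e_1$ is $E_{m-1}$, and the stabilizer of $e_1$ is $S=\{g\in L_m:h^\#\in L_{m-1}\}$. On this fibre ${}^t(wc)\,p(x)=c_{m-1}=g_{m-1,m}$. Lemma~\ref{lem:fibre} therefore gives
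\begin{equation}\label{eq:recursion}
\rho_m\simeq\Ind_S^{L_m}\bigl(g\mapsto\psi(g_{m-1,m})\,\rho_{m-1}(h^\#)\bigr).
\end{equation}

The induction hypothesis for $\psi^{-1}$ gives $\rho_{m-1}\simeq\Ind_{N_{m-1}}^{L_{m-1}}\theta_{m-1}^{-1}$. The preimage of $N_{m-1}$ under $g\mapsto h^\#$ is $N_m$. By (I1) and (I2), $\rho_m$ is thus induced from the character $\psi(g_{m-1,m})\,\theta_{m-1}(h^\#)^{-1}$ of $N_m$. The involution $\#$ reverses the superdiagonal of $h\in N_{m-1}$ and changes its sign. So the only superdiagonal entry of $g$ missing from this character has index $m-1-\lfloor(m-1)/2\rfloor=\lfloor m/2\rfloor$, and the character is $\theta_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfolding}]
Embed $G_m$ in $L_{m+2}$ by $g\mapsto\diag(1,g,1)$, and restrict Proposition~\ref{prp:main} for $m+2$ to this subgroup. We have $L_{m+2}=N_{m+2}G_m$, $N_{m+2}\cap G_m=N_m$, and $\theta_{m+2}|_{N_m}=\theta_m$. By (I3), the right side restricts to $\Ind_{N_m}^{G_m}\theta_m$.

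On the left side write $y=\left(\begin{smallmatrix}0&-{}^tv\\v&z\end{smallmatrix}\right)$. This identifies $E_{m+2}$ with
\[
Y=A_m\times F^m,\qquad g(z,v)=(g\cdot z,gv).
\]
Let $X\subset Y$ be the set of pairs such that $z$ has rank $2\lfloor m/2\rfloor$, and such that $v\notin\im z$ if $m$ is odd and $v\neq0$ if $m$ is even. It is Zariski open and nonempty, so its complement is null. By the normal form of alternating matrices, $X$ is the orbit of $(\diag(J,0),e_m)$ if $m$ is odd, and of $(J,e_1)$ if $m$ is even. The stabilizer of this point is $H_m$. Lemma~\ref{lem:fibre}, with $p$ the identity of $Y$, gives $L^2(Y)\simeq L^2(H_m\backslash G_m)$.
\end{proof}

\subsection{The Plancherel decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:plancherel}]
Let $m=n+b$, and let $P\subset G_m$ be the standard parabolic subgroup of type $(n,b)$. The character $\theta_m$ is the pullback of $\psi_n\boxtimes\psi_b$ under the projection of $P$ to its Levi subgroup. Theorem~\ref{thm:unfolding}, (I1) and (I2) give
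\[
L^2(H_m\backslash G_m)\simeq
\Ind_P^{G_m}\bigl(\Ind_{N_n}^{G_n}\psi_n\boxtimes\Ind_{N_b}^{G_b}\psi_b\bigr).
\]
Substitute \eqref{eq:WP} and use (I1) again. The fibres $\pi\times\pi'$ are products of unitary square-integrable representations, so they are irreducible and tempered. The parameter of such a product is the sum of the parameters of its factors.
\end{proof}

\section{Smooth distinction for \texorpdfstring{$X_n^{\mathrm{odd}}$ and $X_n^{\mathrm{even}}$}{the odd and even models}}\label{sec:smooth}

In this section representations are smooth, $\varpi$ is a uniformizer, and $q=|\varpi|^{-1}$. We write $\widetilde V$ for the smooth dual, $\Jac$ for the normalized Jacquet functor, and $\ind$ for normalized compact induction. The functor $\ind$ is exact and transitive, and it obeys (I2) and (I3). The formula in the proof of Lemma~\ref{lem:fibre} identifies $C_c^\infty(p^{-1}(Lb))$ with $\ind_S^L\,C_c^\infty(p^{-1}(b))$.

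Let $\cS=C_c^\infty(Y)$, with the natural representation of $G_m\times F^\times$ attached to the action
\[
(g,t)(z,v)=(g\cdot z,tgv).
\]
We filter $\cS$, count the maps from a tempered representation to $\widetilde\cS$, and then remove the boundary of the open orbit.

\subsection{A filtration of the test functions}
For $0\leq k\leq m$, put $i=\lfloor(m-k)/2\rfloor$ and $j=\lceil(m-k)/2\rceil$. Let $Q_{m,k}=M_{m,k}U_{m,k}$ be the standard parabolic subgroup of $G_m$ of type $(i,k,j)$, and put
\[
d_{m,k}(t)=\diag(tI_i,I_k,t^{-1}I_j).
\]
We omit the index $m$ when it is fixed.

\begin{prp}\label{prp:filtration}
There is a filtration $0=\cS_{-1}\subset\cS_0\subset\cdots\subset\cS_m=\cS$, stable under $G_m\times F^\times$, with $\cS_k/\cS_{k-1}\simeq\ind_{Q_k}^{G_m}\tau_k$. Here $\tau_k$ is a representation of $M_k\times F^\times$ on which $(d_k(t),t)$ acts by $|t|^{k/2}$, and $\tau_0|_{M_0}\simeq\ind_{N_m\cap M_0}^{M_0}\theta_m$.
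\end{prp}

\begin{proof}
Enlarge $L_m$ to the group $L_m^+$ of matrices $g=\left(\begin{smallmatrix}h&c\\0&t^{-1}\end{smallmatrix}\right)$ with $t\in F^\times$ and $he_1=te_1$. It still preserves $E_m$, and \eqref{eq:affine} and \eqref{eq:fourier} hold with $tc$ in place of $c$. Now $p(h^\#\cdot x)=t^{-1}h^\#p(x)$, and the stabilizer of $e_1$ is $S^+=\{g:h^\#\in L_{m-1}^+\}$.

For $0\leq k\leq m-2$, let $R_{m,k}\subset L_m^+$ be generated by $N_m$, the middle block $G_k$ of $M_{m,k}$, and the elements $d_{m,k}(t)$. We claim that $C_c^\infty(E_m)$ has a filtration whose successive quotients, from the bottom, are
\[
\ind_{R_{m,k}}^{L_m^+}\sigma_{m,k},\qquad k=0,\ldots,m-2,
\]
where $U_{m,k}$ acts trivially on $\sigma_{m,k}$, the element $d_{m,k}(t)$ acts by $|t|^{k/2}$, and $\sigma_{m,0}$ is a character extending $\theta_m$.

This is clear for $m=2$. For $m\geq3$, restriction of $\hat f$ to $\ker p\simeq A_{m-2}$ gives a quotient representation of $L_m^+=R_{m,m-2}$. By \eqref{eq:fourier}, $U_{m,m-2}$ acts trivially on it. For $g=d_{m,m-2}(t)$, the matrix $h^\#=\diag(I_{m-2},t^{-1})$ fixes $\ker p$ pointwise, so $g$ acts by $\Delta_{A_{m-1}}(h^\#)^{-1/2}=|t|^{(m-2)/2}$. This is the top quotient.

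As in \eqref{eq:recursion}, the kernel of this restriction is compactly induced from the representation $\psi(tc_{m-1})\rho_{m-1}(h^\#)$ of $S^+$ on $C_c^\infty(E_{m-1})$. For $k\leq m-3$, the preimage of $R_{m-1,k}$ under $g\mapsto h^\#$ is $R_{m,k}$. This map sends $U_{m,k}$ into $U_{m-1,k}$ and $d_{m,k}(t)$ to $d_{m-1,k}(t)$. Since $j\geq2$, the entry $c_{m-1}$ vanishes on $U_{m,k}$, as it does on $d_{m,k}(t)$. The claim follows from the induction hypothesis for $\psi^{-1}$, the character $\sigma_{m,0}|_{N_m}$ being computed as in Proposition~\ref{prp:main}.

Apply the claim to $m+2$, and restrict to $\Gamma=\{\diag(t,g,t^{-1})\}\simeq G_m\times F^\times$. Then $C_c^\infty(E_{m+2})$ becomes $\cS$. As $L_{m+2}^+=N_{m+2}\Gamma$, the $k$th quotient is induced from $R_{m+2,k}\cap\Gamma$. This group lies in $Q_k\times F^\times$, and it contains $U_k$ and $d_{m+2,k}(t)=(d_k(t),t)$. The last element is central in $M_k\times F^\times$. Inducing in stages through $Q_k\times F^\times$ proves the proposition; for $\tau_0|_{M_0}$ use (I3).
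\end{proof}

\subsection{Tempered representations and the linear model}
Let $\pi=\delta_1\times\cdots\times\delta_r$ be as in Theorem~\ref{thm:smooth}, and write $\delta_I$ for the product of the $\delta_l$ with $l\in I$.

\begin{lem}\label{lem:exponents}
The eigenvalues of $d_k(\varpi)$ on $\Jac_{Q_k}\pi$ have absolute value at most $1$. For $k=0$, the direct summand belonging to the eigenvalues of absolute value $1$ has a filtration with quotients $\delta_I\boxtimes\delta_{I^c}$, one for each $I$ with $\sum_{l\in I}m_l=n$.
\end{lem}

\begin{proof}
The geometric lemma \cite[\S2.12]{BZ77} filters $\Jac_{Q_k}\pi$ by terms indexed by the decompositions $m_l=i_l+k_l+j_l$ with $\sum i_l=i$, $\sum k_l=k$ and $\sum j_l=j$. On such a term, $d_k(\varpi)$ acts through the elements $\diag(\varpi I_{i_l},I_{k_l},\varpi^{-1}I_{j_l})$ on the Jacquet modules of the $\delta_l$ of type $(i_l,k_l,j_l)$. If only one of $i_l,k_l,j_l$ is nonzero, this element is central and acts by a scalar of absolute value $1$. Otherwise it contracts the unipotent radical, and its eigenvalues have absolute value less than $1$. This is Casselman's criterion for square-integrability, which can be read off from \cite[Proposition~9.5]{Zel}. Both assertions follow.
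\end{proof}

For a representation $V$ of $G_m\times F^\times$, put $\cE^a(V)=\Ext^a_{G_m}(\pi,\widetilde V)$. Let $D$ be the operator on $\cE^a(V)$ induced by the action of $(1,\varpi)$ on $V$. Short exact sequences in $V$ give long exact sequences compatible with $D$. For a parabolic subgroup $Q=MU$, Frobenius reciprocity and the exactness of $\Jac_Q$ and $\ind_Q^{G_m}$ give
\begin{equation}\label{eq:frobenius}
\cE^a(\ind_Q^{G_m}\tau)\simeq\Ext^a_M(\Jac_Q\pi,\widetilde\tau).
\end{equation}
A central element of $M$ induces the same operator on the right side through either argument. Since $\Jac_Q\pi$ has finite length, this operator is killed by a nonzero polynomial whose roots are eigenvalues of that element on $\Jac_Q\pi$.

\begin{prp}\label{prp:count}
The space $\cE^0(\cS)$ has dimension $\mathsf n(\pi)$, and every eigenvalue of $D$ on it has absolute value $1$.
\end{prp}

\begin{proof}
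By Proposition~\ref{prp:filtration} and \eqref{eq:frobenius}, $D$ acts on $\cE^a(\cS_k/\cS_{k-1})$ as $q^{-k/2}d_k(\varpi)$, where $d_k(\varpi)$ acts through $\Jac_{Q_k}\pi$. By Lemma~\ref{lem:exponents}, it is killed by a polynomial whose roots have absolute value at most $q^{-k/2}$. Hence every term of the exact sequence
\[
0\to\cE^0(\cS/\cS_0)\to\cE^0(\cS)\to\cE^0(\cS_0)\to\cE^1(\cS/\cS_0)
\]
is a finite sum of generalized eigenspaces of $D$. The eigenvalues satisfy $|\lambda|\leq1$ on the two inner terms, and $|\lambda|<1$ on the two terms involving $\cS/\cS_0$.

The Fourier transform on $Y$, for the standard coordinate pairing, is an automorphism of $\cS$ that intertwines $(g,t)$ with $({}^tg^{-1},t^{-1})$. It identifies $\cE^0(\cS)$ with the corresponding space for the tempered representation $g\mapsto\pi({}^tg^{-1})$, and it turns $D$ into $D^{-1}$. The bound just proved, applied to that representation, shows that the eigenvalues on $\cE^0(\cS)$ also satisfy $|\lambda|\geq1$. So they all have absolute value $1$.

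The exact sequence now identifies $\cE^0(\cS)$ with the part of
\[
\cE^0(\cS_0)\simeq\Hom_{N_m\cap M_0}(\Jac_{Q_0}\pi,\theta_m^{-1})
\]
on which $|\lambda|=1$. This is the space of Whittaker functionals on the summand described in Lemma~\ref{lem:exponents}. Taking Whittaker functionals is exact, and each $\delta_I\boxtimes\delta_{I^c}$ contributes one dimension.
\end{proof}

\subsection{Passage to the open orbit}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $0\leq s\leq m$, let $Y_s\subset Y$ be the locally closed set on which $\im z+Fv$ has dimension $s$. Suppose that $s<m$, and let $P_s$ be the standard parabolic subgroup of type $(s,m-s)$. The set $Y_s$ fibres over the Grassmannian $G_m/P_s$, with fibre contained in $A_s\times F^s$. The unipotent radical of $P_s$ and the element $a_s=\diag(I_s,\varpi I_{m-s})$ fix this fibre pointwise. Hence $C_c^\infty(Y_s)\simeq\ind_{P_s}^{G_m}\tau$ for a representation $\tau$ of the Levi subgroup on which $a_s$ acts by a positive scalar.

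Twisting $\pi$ by a unitary unramified character of $\det$ changes neither $\mathsf n(\pi)$ nor $\Hom_{H_m}(\pi,\one)$. After such a twist, we may assume that $a_s$ has no positive eigenvalue on $\Jac_{P_s}\pi$ for any $s<m$. Then \eqref{eq:frobenius} gives $\cE^a(C_c^\infty(Y_s))=0$ for all $a$ and all $s<m$. Consequently
\[
\cE^0(\cS)\simeq\cE^0(C_c^\infty(Y_m)).
\]
Moreover $C_c^\infty(X)\simeq\ind_{H_m}^{G_m}\one$ and $H_m$ is unimodular, so
\[
\cE^0(C_c^\infty(X))\simeq\Hom_{H_m}(\pi,\one).
\]

If $m$ is odd, then $Y_m=X$, and (1) follows from Proposition~\ref{prp:count}.

If $m$ is even, then $Y_m$ is the union of $X$ and the relatively closed set $C$ of pairs $(z,0)$ with $z$ invertible. The kernel of the restriction map $\cE^0(C_c^\infty(Y_m))\to\cE^0(C_c^\infty(X))$ is $\cE^0(C_c^\infty(C))$. On this kernel $D$ is the scalar $q^{m/2}$, so the kernel vanishes by Proposition~\ref{prp:count}. This proves (2).
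\end{proof}

\end{document}
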